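\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\wh}{\widehat}
\newcommand{\DG}{D^{\Gamma}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Per}{\operatorname{Per}}

\begin{document}

\title{Sharp Multilinear Multiplier Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find necessary and sufficient conditions, endpoints included, on the
coordinate-wise $L^r$ Sobolev smoothness that makes an $m$-linear Fourier
multiplier bounded on $H^{p_1}\times\cdots\times H^{p_m}$, for all
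$1\le r<\infty$ and $0<p_i\le\infty$. We do the same for product-type and ordinary
Sobolev spaces. This settles the case $r>2$ left open by Grafakos and Park. We also
determine the exact conditions in the multiparameter theorem on Lebesgue spaces.
\end{abstract}

\maketitle

\section{Introduction}

A bounded function $\sigma$ on $(\R^n)^m$ acts on Schwartz functions through the
operator
\[
T_\sigma(f_1,\dots,f_m)(x)=\int_{(\R^n)^m}\sigma(\xi)\,\wh{f_1}(\xi_1)\cdots
\wh{f_m}(\xi_m)\,e\big(x\cdot(\xi_1+\cdots+\xi_m)\big)\,d\xi ,
\]
where $e(t)=e^{2\pi it}$, $\wh f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$ and
$\xi_i=(\xi_{i1},\dots,\xi_{in})$. Coifman and Meyer \cite{CM} proved Lebesgue space
bounds for smooth symbols of Mikhlin type. As in the linear theory of H\"ormander
\cite{Ho} and Calder\'on and Torchinsky \cite{CT}, one asks how little smoothness is
enough. It is measured by
\[
A(\sigma)=\sup_{j\in\Z}\big\|\DG\big[\sigma(2^j\cdot)\wh\Psi\big]\big\|_{L^r(\R^{mn})}.
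\]
Here $\wh\Psi$ is smooth and supported in $\frac12\le|\xi|\le2$, with
$\sum_j\wh\Psi(2^{-j}\xi)=1$ for $\xi\ne0$, and $\DG$ is one of the operators
\[
\text{(I)}\ \ \prod_{i=1}^m\prod_{\ell=1}^n(I-\partial_{\xi_{i\ell}}^2)^{\gamma_{i\ell}/2},
\qquad
\text{(II)}\ \ \prod_{i=1}^m(I-\Delta_{\xi_i})^{s_i/2},
\qquad
\text{(III)}\ \ (I-\Delta)^{s/2},
\]
with nonnegative exponents. Unless stated otherwise,
\[
m,n\ge1,\qquad 1\le r<\infty,\qquad 0<p_1,\dots,p_m\le\infty,\qquad
\frac1p=\frac1{p_1}+\cdots+\frac1{p_m}.
\]
We write $H^q$ for the real Hardy space, so that $H^q=L^q$ if $1<q\le\infty$. We put
$Y^p=L^p$ if $p<\infty$ and $Y^\infty=BMO$. The problem is to decide when
\begin{equation}\label{est}
\|T_\sigma(f_1,\dots,f_m)\|_{Y^p(\R^n)}\le C\,A(\sigma)\prod_{i=1}^m\|f_i\|_{H^{p_i}(\R^n)}
\end{equation}
holds for all bounded $\sigma$ and all Schwartz functions $f_i\in H^{p_i}$.

The first results for type (III) are due to Tomita \cite{To} and to Grafakos and Si
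\cite{GS}. Type (II) was considered by Fujita and Tomita \cite{FT}. For this type, with
$p<\infty$, the case $r=2$ was resolved in \cite{MT,GMNT,Pa}. Grafakos and Park
\cite{GP} then treated $1<r\le2$ and posed the case $r>2$ as an open problem.

Type (I) limits the number of derivatives that fall on each single coordinate. It was
introduced by Grafakos, He, Nguyen and Yan \cite[Theorem 1.1]{GHNY}, who proved
\eqref{est} when
\begin{equation}\label{old}
1\le r\le2,\qquad 1<p_1,\dots,p_m<\infty,\qquad
\min_{i,\ell}\gamma_{i\ell}>\max\Big(\frac1r,\frac1{p_1},\dots,\frac1{p_m}\Big).
\end{equation}
Our main result replaces \eqref{old} by a characterization. Throughout, we set
\[
u=\min(r,2),\qquad \frac1{u'}=1-\frac1u,\qquad \mu_i=\max\Big(\frac1{p_i},\frac1u\Big).
\]

\begin{theorem}\label{thmI}
Let $\DG$ be of type {\rm(I)} and put $\gamma_i=\min_{1\le\ell\le n}\gamma_{i\ell}$. Then
\eqref{est} holds if and only if
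\begin{align}
&\gamma_i>\max\Big(\frac1r,\ \frac12-\frac1{p_i}\Big)&&\text{for }1\le i\le m,\text{ and}\label{a}\\
&\sum_{i\in J}(\mu_i-\gamma_i)<\frac1{u'}&&\text{for every nonempty }J\subset\{1,\dots,m\}.\label{b}
\end{align}
\end{theorem}

For example, when $r=2$ the choice $\gamma_{i\ell}=1-\frac1{2m}$ covers all
$1<p_i<\infty$, whereas \eqref{old} needs $\gamma_{i\ell}\ge1$ to do so. For
$L^2\times L^2\to L^1$ and $r=4$ it is enough that $\gamma_{i\ell}>\frac14$, whereas
\eqref{old} needs $\gamma_{i\ell}>\frac12$. Taking $r=2$ and $\gamma_{i\ell}=1$ gives the
following consequence.

\begin{cor}
Suppose that $|\partial^\kappa\sigma(\xi)|\le C|\xi|^{-|\kappa|}$ for all
$\kappa\in\{0,1\}^{mn}$. Then $T_\sigma$ maps $H^{p_1}\times\cdots\times H^{p_m}$ to $Y^p$
whenever $\sum_i(1/p_i-1)_+<1/2$.
\end{cor}

The same proof solves the problem of Grafakos and Park.

\begin{theorem}\label{thmII}
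Let $\DG$ be of type {\rm(II)}. Then \eqref{est} holds if and only if \eqref{a} and
\eqref{b} hold with $\gamma_i=s_i/n$.
\end{theorem}

For $1<r\le2$ and $p<\infty$ this is \cite[Theorem 1.1]{GP}. The conditions of that
theorem remain necessary for $r>2$, as shown in \cite{GP}, but in general they are then
not sufficient.

For nonempty $J\subset\{1,\dots,m\}$ put $1/p_J=\sum_{i\in J}1/p_i$ and
\[
\beta(J)=\max\Big\{\frac{|J|}r,\ \sum_{i\in J}\mu_i-\min\Big(\frac1{p_J},\frac1{u'}\Big)\Big\},
\qquad \beta=\beta(\{1,\dots,m\}).
\]
Since $\mu_i-1/p_i=(1/u-1/p_i)_+$, conditions \eqref{a} and \eqref{b} together are
equivalent to
\begin{equation}\label{ab}
\sum_{i\in J}\gamma_i>\beta(J)\qquad\text{for every nonempty }J .
\end{equation}
The number $\beta$ also governs the classical H\"ormander condition.

\begin{theorem}\label{thmIII}
Let $\DG$ be of type {\rm(III)}. Then \eqref{est} holds if and only if $s>n\beta$.
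\end{theorem}

For $m\ge2$, sufficiency was known when $r=2$ \cite{LHH}, when $1<r\le2$ and
$1<p_i<\infty$ \cite{CHLPZ}, when $m=2$, $r\ge2$ and $p_i>1$ \cite{GHH,GN}, and when all
$p_i=2$ \cite{GHHP}. The necessary conditions in those papers leave some endpoints
undecided. Theorem \ref{thmIII} shows, for instance, that the bound
$L^2\times L^2\to L^1$ fails at $s=n/2$ for every $r<\infty$. The failure of the linear
endpoint $s/n=|1/p-1/2|$ is due to Slav\'ikov\'a \cite{Sl}. For large $r$ and $m\ge2$,
the number $-n\beta$ is the critical order found by Kato, Miyachi and Tomita \cite{KMT}
for the multilinear class $S_{0,0}$.

Finally we consider the multiparameter setting of \cite{MPTT,CL}. Let
$\xi^\ell=(\xi_{1\ell},\dots,\xi_{m\ell})$ be the $\ell$th column of $\xi$, let $\Psi_\ell$
be analogues of $\Psi$ on $\R^m$, and for $\DG$ of type (I) put
\[
A^*(\sigma)=\sup_{j_1,\dots,j_n\in\Z}\Big\|\DG\Big[\sigma(2^{j_1}\xi^1,\dots,2^{j_n}\xi^n)
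\prod_{\ell=1}^n\wh{\Psi_\ell}(\xi^\ell)\Big]\Big\|_{L^r(\R^{mn})} .
\]
In \cite{GHNY} the estimate with $A^*(\sigma)$ is also proved under \eqref{old}. Here
the picture is different, and here we treat Lebesgue spaces only.

\begin{theorem}\label{thmM}
Let $m,n\ge2$ and $1<p_1,\dots,p_m<\infty$. Then \eqref{est} holds with $A^*(\sigma)$ in
place of $A(\sigma)$ if and only if $\gamma_{i\ell}>\mu_i$ for all $i$ and $\ell$.
\end{theorem}

The sufficiency in Theorem \ref{thmM} is a small variation on the argument of
\cite{GHNY}. The point is the necessity: the gain $1/u'$ in \eqref{b} disappears as
soon as there are two parameters. A different multiparameter condition, isotropic in
each column, is studied in \cite{CHLPZ}.

Our main tool is Proposition \ref{fact}. It dominates a single-scale multilinear
operator pointwise by products of sublinear operators, one for each function, and it
shares the gain $1/u'$ among them in any prescribed proportion. No atoms or
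interpolation theorems are needed. For $r>2$ we use the Cauchy--Schwarz inequality in
all variables but one and Plancherel's theorem in the remaining one, after splitting the
symbol according to the size of its slices. This idea comes from the $L^2$ theory of
\cite{GHH,GHHP}; mixed norms of the symbol also appear in \cite{MST}. The endpoint
counterexamples superpose many scales, as do those of \cite{Sl,Pa,GP}, and for $r>2$ they
use quadratic phases.

Implicit constants depend only on the indices and on fixed cutoff functions. The
spectrum of a function is the support of its Fourier transform.

\section{Preliminaries}

We call \emph{blocks} the groups of variables on which the factors of $\DG$ act, and we
denote the symbol of $\DG$ by $w$. The operator $\DG$ also acts on functions on
$\T^{mn}=\R^{mn}/\Z^{mn}$. We write $\Per f=\sum_{\nu\in\Z^{mn}}f(\cdot+\nu)$.

\begin{lemma}\label{loc}
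Let $\phi\in C_c^\infty(\R^{mn})$. Then
\[
\|\DG(\phi f)\|_{L^r(\R^{mn})}+\|\DG\Per(\phi f)\|_{L^r(\T^{mn})}\lesssim\|\DG f\|_{L^r(\R^{mn})},
\]
and $\|\DG(\phi f)\|_{L^r(\R^{mn})}\lesssim\|\DG f\|_{L^r(\T^{mn})}$ for trigonometric
polynomials $f$. Moreover, a fixed dilation of the blocks changes
$\|\DG f\|_{L^r(\R^{mn})}$ by at most a constant factor.
\end{lemma}

\begin{proof}
Put $\varrho_z(y)=w(y+z)/w(y)$, and let $\varrho_z(D)$ be the operator with this symbol.
Fourier inversion for $\phi$ gives
\[
\DG(\phi f)(\xi)=\int\wh\phi(z)\,e(z\cdot\xi)\,[\varrho_z(D)\DG f](\xi)\,dz .
\]
Each $\partial_z^\kappa\varrho_z$ is a product, over the blocks, of functions of $y$ of the
form ``constant plus symbol of order $-1$'', with seminorms of polynomial growth in $z$.
A symbol of negative order is the Fourier transform of an integrable function. Hence
$\partial_z^\kappa\varrho_z$ is the Fourier transform of a measure whose mass grows
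polynomially in $z$. Integrating by parts in $z$, we find a finite positive measure
$\varpi$, independent of $f$, such that
\[
|\DG(\phi f)(\xi)|\le(1+|\xi|)^{-mn-1}(\varpi*|\DG f|)(\xi).
\]
The three inequalities follow. For the last assertion, note that in each block
$w(\lambda y)/w(y)$ is also a constant plus a symbol of negative order.
\end{proof}

Let $M$ be the uncentered Hardy--Littlewood maximal operator over cubes, and let
$M_tf=(M|f|^t)^{1/t}$. By the Fefferman--Stein inequality \cite{FS1}, $M_t$ is bounded on
$L^p(\ell^q)$ if $t<\min(p,q)$ and $p<\infty$.

We use the sequence spaces of Frazier and Jawerth \cite{FJ}. Let $\mathcal D_j$ be the
family of dyadic cubes of side $2^{-j}$. Given functions $F_j$ on $\Z^n$, $j\in\Z$, we
identify $F_j$ with the step function on $\R^n$ that equals $F_j(\nu)$ on
$2^{-j}(\nu+[0,1)^n)$. For $q\in\{1,2,\infty\}$ we put
$\|F\|_{p,q}=\|(F_j)\|_{L^p(\ell^q)}$, except that for $q<\infty$
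\[
\|F\|_{\infty,q}=\sup_{k\in\Z}\sup_{Q\in\mathcal D_k}
\Big(\frac1{|Q|}\int_Q\sum_{j\ge k}|F_j|^q\Big)^{1/q}.
\]
In all cases $\|F\|_{p,\infty}\le\|F\|_{p,q}$, and $\|\cdot\|_{p,q}^{\min(1,p)}$ is
countably subadditive. The \emph{samples} of a sequence $(g_j)$ of functions on $\R^n$
are the functions $\nu\mapsto g_j(2^{-j}\nu)$ on $\Z^n$.

Fix $c=1/(20m)$ and a smooth $\wh\varphi$ that equals $1$ for $|\xi|\le c$ and vanishes
for $|\xi|\ge2c$. Let $S_j$ have symbol $\wh\varphi(2^{-j}\xi)$, and let
$\Delta_j=S_j-S_{j-1}$. The maximal characterization of $H^p$ \cite{FS2} shows that, for
any fixed aperture $C$,
\begin{equation}\label{grand}
\mathcal Nf(x)=\sum_{|\kappa|\le n+1}\sup_{k\in\Z}\ \sup_{|x'-x|\le C2^{-k}}
2^{-k|\kappa|}|\partial^\kappa S_kf(x')|
\quad\text{satisfies}\quad\|\mathcal Nf\|_{L^p}\lesssim\|f\|_{H^p}.
\end{equation}
The next lemma is standard; see \cite[Sections 2 and 5]{FJ}.

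\begin{lemma}\label{samp}
Let $0<p\le\infty$.

{\rm(i)} Let $l\ge0$, and let $F$ and $F'$ be the samples of $(\Delta_{j-l}f)_j$ and
$(S_{j-l}f)_j$. Then $\|F\|_{p,2}+\|F'\|_{p,\infty}\le C\|f\|_{H^p}$, where $C$ is
independent of $l$ if $p<\infty$.

{\rm(ii)} Let $F$ be the samples of finitely many $g_j\in L^2$ with spectra in
$|\xi|\le2^j/10$. Then $\|\sum_jg_j\|_{Y^p}\lesssim\|F\|_{p,1}$. If the spectra also lie
in $|\xi|\ge c2^{j-2}$, then $\|\sum_jg_j\|_{Y^p}\lesssim\|F\|_{p,2}$.
\end{lemma}

\begin{proof}
The bound for $F'$ follows from \eqref{grand}. The bound for $F$ follows from Peetre's
maximal inequality and the Littlewood--Paley characterization of $H^p$ if $p<\infty$. If
$p=\infty$, it is the Carleson measure estimate for bounded functions.

For (ii), let $q=1$ in the first case and $q=2$ in the second. The sampling theorem
gives $g_j(x)=\sum_\nu F_j(\nu)\psi(2^jx-\nu)$ with a fixed
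$\wh\psi\in C_c^\infty$, which we may take to vanish near $0$ if $q=2$. Thus
$|g_j|\lesssim M_tF_j$ for every $t>0$. For $p<\infty$ we conclude by the
Fefferman--Stein inequality, together with the Littlewood--Paley characterization of
$H^p$ if $q=2$.

Let $p=\infty$ and $\|F\|_{\infty,q}=1$, and let $Q$ be a cube of side about $2^{-k}$.
The terms with $j<k$ have gradient $O(2^j)$, so their total oscillation on $Q$ is $O(1)$.
For $j\ge k$, the points $2^{-j}\nu\notin3Q$ contribute $O(2^{k-j})$ on $Q$. The sum of
all remaining terms has $L^q$ norm $O(|Q|^{1/q})$, by the triangle inequality if $q=1$
and by almost orthogonality if $q=2$.
\end{proof}

The following form of H\"older's inequality rests on a device of \cite{FJ}, which is
used for the same purpose in \cite{GP}.

\begin{lemma}\label{hold}
Let one or two of $q_1,\dots,q_m$ equal $2$, let the others equal $\infty$, and let
$1/q=\sum_i1/q_i$. Then
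$\|(F^1_j\cdots F^m_j)_j\|_{p,q}\lesssim\prod_i\|F^i\|_{p_i,q_i}$.
\end{lemma}

\begin{proof}
For $p=\infty$ this is the Cauchy--Schwarz inequality. Let $p<\infty$. Let $E_j$ be the
set of $x$ such that $\sum_{k\ge j}|F^i_k(x)|^2\le4\|F^i\|_{\infty,2}^2$ for every $i$
with $(p_i,q_i)=(\infty,2)$. For such $i$ we have
$\sum_j|F^i_j|^2\one_{E_j}\le4\|F^i\|_{\infty,2}^2$ everywhere. By Chebyshev's
inequality, $E_j$ occupies at least half of each cube in $\mathcal D_j$. Hence the
product $F_j=F_j^1\cdots F_j^m$ satisfies $|F_j|\lesssim M_t(F_j\one_{E_j})$. Apply the
Fefferman--Stein inequality with $t<\min(1,p)$, and then H\"older's inequality.
\end{proof}

A \emph{box} is a set $R=\{y\in\Z^n:|y_\ell|\le N_\ell\text{ for all }\ell\}$, where the
$N_\ell\ge2$ are powers of $2$. We put $|R|=N_1\cdots N_n$, which is comparable to the
cardinality of $R$. The \emph{cells} of $R$ are the sets
$P=\Z^n\cap\prod_\ell[N_\ell k_\ell,N_\ell(k_\ell+1))$, $k\in\Z^n$. If $3P$ is the union of
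$P$ and its neighbors, then $P-R\subset3P$. For $\nu\in P$ define
\[
\cE_R^bF(\nu)=|R|^{-1/b}\|F\|_{\ell^b(P)},\qquad
\cA_R^tF(\nu)=|R|^{-1/t}\|F\|_{\ell^t(3P)} .
\]
These operators act termwise on sequences. Part (ii) below is a version of a familiar
martingale inequality; compare \cite{Bu}.

\begin{lemma}\label{avg}
The following hold uniformly in $R$, for $0<p\le\infty$.

{\rm(i)} If $0<t<\min(p,2)$ and $q\in\{2,\infty\}$, then
$\|\cA_R^tF\|_{p,q}\lesssim(\log|R|)\|F\|_{p,q}$.

{\rm(ii)} Let $q\in\{1,2\}$, and let either $b=\infty$, or $b\ge2$ and $b>p$. Then
$\|F\|_{p,q}\lesssim\|\cE_R^bF\|_{p,q}$.
\end{lemma}

\begin{proof}
Suppose first that $p=\infty$. Only (i) with $q=2$ needs proof. Let $Q\in\mathcal D_k$.
For $k\le j<k+\log_2|R|$ use $\cA_R^tF_j\lesssim\|F\|_{\infty,2}$. For larger $j$, the
rescaled cells that meet $Q$ lie in $Q$, so
$\int_Q(\cA_R^tF_j)^2\lesssim\int_{3Q}|F_j|^2$. Summing in $j$ gives the claim.

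Now let $p<\infty$. After the change of variables $x_\ell\mapsto x_\ell/N_\ell$, the cells
of level $j$ become the cubes in $\mathcal D_j$. Then $\cA_R^tF_j\lesssim M_tF_j$, which
gives (i).

In (ii) we may assume $b<\infty$. If $p>q$, then for $v\ge0$
\[
\int\sum_j|F_j|^qv\le\int\sum_j(\cE_R^bF_j)^q\,M_{(b/q)'}v ,
\]
and we conclude by duality because $(b/q)'<(p/q)'$. If $p\le q$, put
$X=\|(F_j)\|_{\ell^q}$ and $Z=\|(\cE_R^qF_j)\|_{\ell^q}$. Since $q\le b$, it suffices to
show that $\|X\|_{L^p}\lesssim\|Z\|_{L^p}$. For $p=q$ the two norms are equal. For $p<q$,
let $\Omega=\{Z>\lambda\}$ and $\Omega^*=\{M\one_\Omega>1/2\}$. A cube not contained in
$\Omega^*$ has at least half of its measure outside $\Omega$. Therefore
$\int_{(\Omega^*)^c}X^q\le2\int_{\Omega^c}Z^q$, and
\[
|\{X>\lambda\}|\lesssim|\{Z>\lambda\}|+\lambda^{-q}\int_{\{Z\le\lambda\}}Z^q .
\]
Integrate this against $\lambda^{p-1}d\lambda$.
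\end{proof}

\section{The proof of Theorems \ref{thmI} and \ref{thmII}: sufficiency}\label{suff}

\subsection{A pointwise factorization}
For a finitely supported function $K$ on $(\Z^n)^m$ put
\[
\wh K(\xi)=\sum_yK(y)e(-y\cdot\xi),\qquad
U_K(F_1,\dots,F_m)(\nu)=\sum_yK(y)\prod_{i=1}^mF_i(\nu-y_i).
\]
We work with numbers $\alpha_i,\delta_i,t_i$ such that
\begin{equation}\label{par}
\alpha_i>\frac1r,\qquad\delta_i\ge0,\qquad\frac1{t_i}=\alpha_i+\delta_i>\mu_i,\qquad
\sum_{i=1}^m\delta_i\le\frac1{u'} .
\end{equation}
Note that $t_i<\min(p_i,2)$ and $1/\delta_i\ge2$, with the convention $1/0=\infty$.

\begin{prop}\label{fact}
Assume \eqref{par}. There is $\varepsilon_0>0$ with the following property. Let
$R_1,\dots,R_m$ be boxes, let $K$ be supported in
$\frac12R_1\times\cdots\times\frac12R_m$, and let $\|\wh K\|_{L^r(\T^{mn})}\le1$. Then
there are subadditive maps $V_{i,a}$, for $1\le i\le m$ and $a\in\{0,1,2,\dots\}^m$, from
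functions on $\Z^n$ to nonnegative functions on $\Z^n$, such that
\begin{gather}
|U_K(F_1,\dots,F_m)|\lesssim\sum_a2^{-\varepsilon_0|a|}\prod_{i=1}^mV_{i,a}F_i,\label{V1}\\
\cE_{R_i}^{1/\delta_i}(V_{i,a}F)\lesssim|R_i|^{\alpha_i}\cA_{R_i}^{t_i}F .\label{V2}
\end{gather}
Moreover, if $g\in L^1(\R^n)$ and $F(\nu-y)=\wh g(y)$ for all $y\in R_i$, then
\begin{equation}\label{V3}
V_{i,a}F(\nu)\lesssim|R_i|^{\alpha_i}\|g\|_{L^1}.
\end{equation}
\end{prop}

\begin{proof}
When an index $i$ is understood, $\xi'$ and $y'$ denote the variables other than $\xi_i$
and $y_i$.

\emph{Step 1: splitting the symbol.} Suppose that $r>2$. The functions
$W_i(\xi_i)=\int|\wh K|^rd\xi'$ are bounded and have integral at most $1$. Let
$E_{i,0}=\{W_i\le1\}$ and $E_{i,k}=\{2^{k-1}<W_i\le2^k\}$ for $k\ge1$. Then
$|E_{i,k}|\le2^{1-k}$. Put $\tau_a(\xi)=\wh K(\xi)\prod_i\one_{E_{i,a_i}}(\xi_i)$, where
$|a|=a_1+\cdots+a_m$. H\"older's inequality gives
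\[
\|\tau_a\|_{L^2}\lesssim2^{-(\frac12-\frac1r)|a|},\qquad
\sup_{\xi_i}\|\tau_a\|_{L^2(d\xi')}\lesssim2^{\frac{a_i}r}2^{-(\frac12-\frac1r)(|a|-a_i)}
=2^{\frac{a_i}2}2^{-(\frac12-\frac1r)|a|}.
\]
Multiply the Fourier coefficients of $\tau_a$ by a dilate of a fixed smooth bump, equal
to $1$ on $\prod\frac12R_i$ and supported in $\prod R_i$. This convolves $\tau_a$ with a
measure of bounded mass, so both estimates persist. We obtain a finite decomposition
$K=C\sum_a2^{-(\frac12-\frac1r)|a|}K_a$, where $K_a$ is supported in $\prod R_i$ and
\begin{equation}\label{Ka}
\|K_a\|_{\ell^{u'}}\le1,\qquad\sup_{\xi_i}\|\wh{K_a}\|_{L^2(d\xi')}\le\lambda_i:=2^{a_i/2}.
\end{equation}
Since $\alpha_i>1/r$, we can fix $0<\omega<1-2/r$ with $(1-\omega)/2<\alpha_i$ for all
$i$. Put $\Lambda_i=\lambda_i^\omega$ and $\varepsilon_0=(1-2/r-\omega)/2$.

If $r\le2$, we use only the term $a=0$, with $K_0=K$ and $\Lambda_i=\varepsilon_0=1$. The
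first bound in \eqref{Ka} then holds by the Hausdorff--Young inequality, and the second
is not needed.

\emph{Step 2: the factors.} Fix $a$ and define
\[
B_iF(\nu)=\|F(\nu-\cdot)\|_{\ell^u(R_i)},\qquad
G_iF(\nu)=\Big\|\sum_{y_i}K_a(y)F(\nu-y_i)\Big\|_{\ell^{u'}(y')}.
\]
By H\"older's inequality, $G_iF\le B_iF$ and
$|U_{K_a}(F_1,\dots,F_m)|\le G_kF_k\prod_{i\ne k}B_iF_i$ for every $k$. Put
$\theta_i=u'\delta_i$, or $\theta_i=0$ if $u=1$. Then $\sum\theta_i\le1$. Taking a
geometric mean of these bounds and the bound $\prod_iB_iF_i$ yields
\[
|U_{K_a}(F_1,\dots,F_m)|\le\prod_ih_iF_i,\qquad h_iF=(G_iF)^{\theta_i}(B_iF)^{1-\theta_i}.
\]
Now define
\[
V_{i,a}F(\nu)=\Lambda_i^{-1}\inf\sum_kh_iF^k(\nu),
\]
where the infimum is over all finite decompositions $F=\sum_kF^k$ valid on $\nu-R_i$.
This map is subadditive. By multilinearity,
$|U_{K_a}(F_1,\dots,F_m)|\le\prod_i\Lambda_iV_{i,a}F_i$, and \eqref{V1} follows.

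\emph{Step 3: proof of \eqref{V2}.} We drop the indices $i$ and $a$. Minkowski's
inequality and, for $r>2$, Plancherel's theorem give
\begin{equation}\label{G}
\|GF\|_{\ell^{u'}}\le\|F\|_{\ell^1},\qquad\|GF\|_{\ell^2}\le\lambda\|F\|_{\ell^2}\quad(r>2).
\end{equation}
Fix a cell $P$. Let $F^k$ be the restriction of $F$ to the set of points of $3P$ where
$2^{k-1}<|F|\le2^k$, and let $d_k$ be the cardinality of this set. Then
$BF^k\le2^kd_k^{1/u}$. If $r\le2$, the first bound in \eqref{G} gives
\[
\|hF^k\|_{\ell^{1/\delta}}\le(2^kd_k)^\theta(2^kd_k^{1/u})^{1-\theta}=2^kd_k^{1/r+\delta}.
\]
If $r>2$, then $\theta=2\delta$, and the two bounds in \eqref{G} give
\[
\|hF^k\|_{\ell^{1/\delta}}\le2^kd_k^{1/2}\min(d_k^{1/2},\lambda)^\theta
\le\lambda^\omega\,2^kd_k^{\max(\frac12,\,\delta+\frac{1-\omega}2)}.
\]
In both cases the bound is $\Lambda2^kd_k^{\rho}$ with a fixed $\rho<1/t$, by \eqref{par}
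and the choice of $\omega$. Let $X=\|F\|_{\ell^t(3P)}$. We have $d_k\le(2^{1-k}X)^t$, and
$d_k=0$ unless $2^{k-1}<X$. Therefore
\[
\|VF\|_{\ell^{1/\delta}(P)}\le\sum_{2^{k-1}<X}2^k(2^{1-k}X)^{t\rho}\lesssim X .
\]
This is \eqref{V2}, because $1/t-\delta=\alpha$.

\emph{Step 4: proof of \eqref{V3}.} Let $\|g\|_{L^1}=1$. Then
$hF(\nu)\le BF(\nu)\lesssim|R|^{1/u}$, which suffices if $r\le2$. If $r>2$, Minkowski's
inequality and Plancherel's theorem give
\[
GF(\nu)\le\int|g(\xi_i)|\,\|\wh{K_a}\|_{L^2(d\xi')}\,d\xi_i\le\lambda .
\]
Hence
\[
hF(\nu)\lesssim|R|^{1/2}\min(1,\lambda|R|^{-1/2})^\theta
\le\lambda^\omega|R|^{(1-\min(\theta,\omega))/2}\le\Lambda|R|^\alpha ,
\]
since both $(1-\theta)/2=1/2-\delta$ and $(1-\omega)/2$ are less than $\alpha$.
\end{proof}

\subsection{Reduction to discrete operators}\label{red}
This reduction applies to all three types. Let $A(\sigma)=1$, and fix an integer $l_0$
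with $2^{l_0}\ge8m$. By telescoping and dominated convergence,
\[
T_\sigma(f_1,\dots,f_m)=\lim_{L\to\infty}\sum_{|j|\le L}\sum_{k=1}^m
T_\sigma(S_{j-1}f_1,\dots,S_{j-1}f_{k-1},\Delta_jf_k,S_jf_{k+1},\dots,S_jf_m)
\]
uniformly on $\R^n$. Write each $S_j$ and $S_{j-1}$ as $S_{j-l_0}$ plus operators
$\Delta_{j-l}$. It then suffices to bound finite sums $\sum_jg_j$, where
$g_j=T_\sigma(f_1^j,\dots,f_m^j)$ and each index $i$ is of one of two kinds:
\[
\text{\emph{high}: }\ f_i^j=\Delta_{j-l_i}f_i\ \text{ with }0\le l_i<l_0;\qquad\quad
\text{\emph{low}: }\ f_i^j=S_{j-l_0}f_i .
\]
At least one index is high with $l_i=0$. The spectrum of $g_j$ lies in $|\xi|\le2^j/10$.
If only one index is high, it also lies in $|\xi|\ge c2^{j-2}$. In that case put $q_i=2$
for the high index; otherwise put $q_i=2$ for two of the high indices. Put $q_i=\infty$
for all other indices, and let $1/q=\sum_i1/q_i$. By Lemma \ref{samp}(ii), it suffices to
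bound the samples of $(g_j)$ in $\|\cdot\|_{p,q}$.

Take $\Theta\in C_c^\infty(\{0<|\xi|<1/2\})$ equal to $1$ for $c/2\le|\xi|\le1/10$.
Define $K_j$ on $\Z^{mn}$ by $\wh{K_j}=\Per(\sigma(2^j\cdot)\Theta)$. Then
$\wh{K_j}(2^{-j}\xi)=\sigma(\xi)$ on the support of $\prod_i\wh{f_i^j}(\xi_i)$. Only
finitely many dyadic dilates of $\wh\Psi$ meet the support of $\Theta$, so Lemma
\ref{loc} gives $\|\DG\wh{K_j}\|_{L^r(\T^{mn})}\lesssim1$.

Apply to $K_j$ a smooth inhomogeneous dyadic partition of unity in each block. This gives
$K_j=\sum_{\vec R}K_{j,\vec R}$, where $\vec R=(R_1,\dots,R_m)$ and $K_{j,\vec R}$ is
supported in $\prod\frac12R_i$. For type (I) the $R_i$ are arbitrary boxes, for type (II)
they are cubes, and for type (III) they are all the same cube $R$. In a block with
exponent $\gamma$, the cutoff at scale $N$ divided by $(1+4\pi^2|y|^2)^{\gamma/2}$ is the
Fourier transform of a function with $L^1$ norm $O(N^{-\gamma})$. Consequently
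\begin{equation}\label{pieces}
\|\wh{K_{j,\vec R}}\|_{L^r}\lesssim\prod_i|R_i|^{-\gamma_i}\ \ \text{for (I) and (II)},\qquad
\|\wh{K_{j,\vec R}}\|_{L^r}\lesssim|R|^{-s/n}\ \ \text{for (III)}.
\end{equation}
Under our hypotheses these exponents are positive, so the symbols can be summed in
$L^r(\T^{mn})$. If $F_i=(F_i^j)_j$ denotes the samples of $(f_i^j)_j$, we obtain
\begin{equation}\label{disc}
g_j(2^{-j}\nu)=\sum_{\vec R}U_{K_{j,\vec R}}(F_1^j,\dots,F_m^j)(\nu).
\end{equation}

\subsection{Summing over the scales}
Assume \eqref{a} and \eqref{b}. For small $\varepsilon>0$ put
\[
\alpha_i=\gamma_i-\varepsilon,\qquad\delta_i=(\mu_i-\gamma_i+2\varepsilon)_+,\qquad
1/t_i=\alpha_i+\delta_i .
\]
Then \eqref{par} holds. Since \eqref{a} implies $\mu_i-\gamma_i<1/p_i$, we also have
\begin{equation}\label{dp}
\delta_i=0\qquad\text{or}\qquad p_i<1/\delta_i .
\end{equation}
Fix $\vec R$, and apply Proposition \ref{fact} to $K_{j,\vec R}$, divided by its bound in
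\eqref{pieces}. Call the resulting maps $V_{i,a}^j$. We claim that, uniformly in $a$,
\begin{equation}\label{claim}
\big\|(V_{i,a}^jF_i^j)_j\big\|_{p_i,q_i}\lesssim|R_i|^{\alpha_i}(\log|R_i|)^C\|f_i\|_{H^{p_i}}.
\end{equation}
Granting this, \eqref{V1} and Lemma \ref{hold} give
\[
\big\|\big(U_{K_{j,\vec R}}(F_1^j,\dots,F_m^j)\big)_j\big\|_{p,q}\lesssim
\prod_{i=1}^m|R_i|^{-\varepsilon}(\log|R_i|)^C\|f_i\|_{H^{p_i}}.
\]
There are $O(k^n)$ boxes with $|R|=2^k$. So the $\min(1,p)$th power of this bound is
summable in $\vec R$, and \eqref{est} follows from \eqref{disc}.

To prove \eqref{claim}, we drop the indices $i$ and $a$ from $V$, $R$, $f$, $\alpha$,
$\delta$ and $t$. By \eqref{dp}, \eqref{V2} and both parts of Lemma \ref{avg}, every
sequence $F=(F^j)$ satisfies
\begin{equation}\label{l2}
\|(V^jF^j)_j\|_{p_i,2}\lesssim\|(\cE_R^{1/\delta}V^jF^j)_j\|_{p_i,2}
\lesssim|R|^\alpha(\log|R|)\|F\|_{p_i,2}.
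\end{equation}
With Lemma \ref{samp}(i), this proves \eqref{claim} for a high index. If the index is low
and $\delta=0$, then \eqref{V2} gives $V^jF^j\lesssim|R|^\alpha\cA_R^tF^j$, and we use
Lemmas \ref{avg}(i) and \ref{samp}(i) with exponents $(p_i,\infty)$.

It remains to treat a low index with $\delta>0$. Then $p_i<\infty$. Let $|R|=2^L$ and write
\[
S_{j-l_0}f=\sum_{l_0\le l<l_0+L}\Delta_{j-l}f+S_{j-l_0-L}f .
\]
Each of the $L$ terms in the sum is handled by \eqref{l2} and Lemma \ref{samp}(i). Let
$(Z^j)$ be the samples of the last term. For fixed $j$ and $\nu$ put
$v(z)=S_{j-l_0-L}f(2^{-j}\nu-2^{L-j}z)$, and fix $\phi\in C_c^\infty$ equal to $1$ on
$[-1,1]^n$. For $y\in R$ we have $Z^j(\nu-y)=(\phi v)(2^{-L}y)$. As a function of $y$, the
right side is the Fourier transform of some $g$ with
\[
\|g\|_{L^1}=\|\wh{\phi v}\|_{L^1}\lesssim\sum_{|\kappa|\le n+1}\sup_{\operatorname{supp}\phi}
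|\partial^\kappa v|\lesssim\mathcal Nf(x)\qquad\text{for all }x\in2^{-j}(\nu+[0,1)^n).
\]
By \eqref{V3}, $\sup_jV^jZ^j\lesssim|R|^\alpha\mathcal Nf$ on $\R^n$. Now \eqref{grand} and
the subadditivity of $V^j$ complete the proof of \eqref{claim}. \qed

\section{The proof of Theorem \ref{thmIII}: sufficiency}

Let $s>n\beta$. We have $\beta=\sum_i\mu_i-\delta^*$, where
\[
\delta^*=\min\Big\{\frac1p,\ \frac1{u'},\ \sum_{i=1}^m\Big(\mu_i-\frac1r\Big)\Big\}.
\]
Write $\delta^*=\sum_i\delta_i^*$ with $0\le\delta_i^*\le\mu_i-1/r$. For small
$\varepsilon>0$ put $\delta_i=(1-\varepsilon)\delta_i^*$,
$\alpha_i=\mu_i-\delta_i+\varepsilon$ and $1/t_i=\mu_i+\varepsilon$. Then \eqref{par} holds
and $\alpha:=\sum_i\alpha_i<s/n$. The number $b=1/\sum_i\delta_i$ is at least $2$, and
either $b=\infty$ or $b>p$.

We use the reduction of Section \ref{red}. Now all the boxes equal one cube $R$, so we can
apply H\"older's inequality within each cell. From \eqref{pieces}, \eqref{V1} and
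\eqref{V2} we get
\[
\cE_R^b\big(U_{K_{j,\vec R}}(F_1^j,\dots,F_m^j)\big)\lesssim
|R|^{\alpha-s/n}\prod_{i=1}^m\cA_R^{t_i}F_i^j .
\]
Lemmas \ref{avg}(ii), \ref{hold}, \ref{avg}(i) and \ref{samp}(i), in this order, give
\[
\big\|\big(U_{K_{j,\vec R}}(F_1^j,\dots,F_m^j)\big)_j\big\|_{p,q}\lesssim
|R|^{\alpha-s/n}(\log|R|)^m\prod_{i=1}^m\|f_i\|_{H^{p_i}} .
\]
Summing over $R$ in \eqref{disc} proves \eqref{est}. \qed

\section{The proof of Theorems \ref{thmI}, \ref{thmII} and \ref{thmIII}: necessity}

\subsection{Discrete counterexamples}
Let $\|U_K\|$ be the norm of $U_K:\ell^{p_1}\times\cdots\times\ell^{p_m}\to\ell^p$ on
finitely supported functions. We need a standard consequence of Weyl differencing.

\begin{lemma}\label{weyl}
Let $\Phi\in C_c^\infty(\R^d)$, and let $Q$ be an invertible symmetric $d\times d$ integer
matrix. Then, for $N\ge1$ and $\xi\in\R^d$,
\[
\Big|\sum_{z\in\Z^d}\Phi(z/N)\,e(-\sqrt2\,z\cdot Qz-z\cdot\xi)\Big|\lesssim N^{d/2}.
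\]
\end{lemma}

\begin{proof}
Expand the square of the sum, with the two variables written as $z+h$ and $z$, and apply
Poisson summation in $z$. This bounds the square by a constant times
\[
N^d\sum_{|h|\lesssim N}\prod_{k=1}^d\big(1+N\operatorname{dist}(2\sqrt2\,(Qh)_k,\Z)\big)^{-2}.
\]
The map $h\mapsto Qh$ is injective. The points $2\sqrt2\,v$, for integers
$|v|\lesssim N$, are separated modulo $1$ by a constant times $1/N$. So the last sum is
$O(1)$.
\end{proof}

\begin{prop}\label{nec}
Let $\DG$ be of type {\rm(II)} or {\rm(III)}, and let $s$ be the sum of its exponents.
Suppose that
\begin{equation}\label{dest}
\|U_K\|\le C\|\DG\wh K\|_{L^r(\T^{mn})}\qquad\text{for all finitely supported }K.
\end{equation}
Then $s>n\beta$.
\end{prop}

\begin{proof}
Testing on truncated plane waves gives $\|\wh K\|_{L^\infty}\le\|U_K\|$. If $s\le mn/r$,
then some block, of dimension $d$ say, has exponent $\gamma\le d/r$. Apply \eqref{dest} to
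symbols that depend on this block only. By duality, the periodic Bessel kernel of order
$\gamma$ would lie in $L^{r'}(\T^d)$. This is false: it is a Dirac mass if $\gamma=0$, and
its singularity is $|\xi|^{\gamma-d}$ if $0<\gamma<d$ and logarithmic if $\gamma=d$.

So suppose, for a contradiction, that $mn/r<s\le s^*:=n\beta$. Then
\begin{equation}\label{bet}
\beta=\sum_i\mu_i-\min(1/p,1/u')>m/r .
\end{equation}
Let $N_l=C_0^l$, where $C_0$ is a large power of $2$. We shall take $K=\sum_{l=1}^LK_l$,
where $K_l$ is supported in $|y|\approx N_l$ and
$\|\wh{K_l}\|_{L^r}\lesssim N_l^{-s^*}$. Bernstein's inequality and the Littlewood--Paley
inequality (the triangle inequality if $r=1$) then give
\begin{equation}\label{up}
\|\DG\wh K\|_{L^r}\lesssim\Big(\sum_{l=1}^L\big(N_l^s\|\wh{K_l}\|_{L^r}\big)^u\Big)^{1/u}
\lesssim L^{1/u}.
\end{equation}
It therefore suffices to arrange that $\|U_K\|\gtrsim L^\rho$ with a fixed $\rho>1/u$.

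Let $\chi(\nu)=e(\sqrt2|\nu|^2)$ if $r>2$, and $\chi=1$ if $r\le2$. Fix a nonzero smooth
$\phi\ge0$ supported in $1\le|x|\le2$. On $\Z^n$ define
\[
k_l(\nu)=N_l^{-n/u'}\phi(\nu/N_l)\overline{\chi(\nu)},\qquad
X_i(\nu)=\chi(\nu)\sum_{l=1}^LN_l^{-n/p_i}\one_{\{N_l\le|\nu|\le2N_l\}} .
\]
Then
\begin{equation}\label{blocks}
\|\wh{k_l}\|_{L^r(\T^n)}\lesssim1,\qquad\|X_i\|_{\ell^{p_i}}\approx L^{1/p_i},\qquad
\sum_\nu k_l(\nu)X_i(\nu)\approx N_l^{n(1/u-1/p_i)} .
\end{equation}
The first bound comes from Poisson summation if $r\le2$ and from Lemma \ref{weyl} if
$r>2$. Let $J=\{i:p_i<u\}$. If $J$ is empty, then \eqref{bet} forces $r>2$.

\emph{Case 1: $J\ne\emptyset$.} Here $s^*/n=1/p_J+(m-|J|)/u-1/u'$. Put
\[
K_l(y)=N_l^{-s^*}k_l(z)\prod_{i\notin J}k_l(z-y_i)\qquad
\text{if }y_i=z\text{ for all }i\in J,
\]
and $K_l(y)=0$ if the $y_i$, $i\in J$, are not all equal. Then
\[
\wh{K_l}(\xi)=N_l^{-s^*}\wh{k_l}(\xi_1+\cdots+\xi_m)\prod_{i\notin J}\wh{k_l}(-\xi_i).
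\]
Integrating first in a variable $\xi_i$ with $i\in J$, we get
$\|\wh{K_l}\|_{L^r}\lesssim N_l^{-s^*}$. Take $F_i=\one_{\{0\}}$ for $i\in J$ and $F_i=X_i$
otherwise. By \eqref{blocks},
\[
|U_K(F_1,\dots,F_m)(\nu)|\approx\sum_{l=1}^LN_l^{-n/p}\phi(\nu/N_l),
\]
whose $\ell^p$ norm is comparable to $L^{1/p}$. Hence $\|U_K\|\gtrsim L^{1/p_J}$, and
$1/p_J>1/u$.

\emph{Case 2: $J=\emptyset$ and $p>2$.} Here $u=2$ and $s^*/n=m/2-1/p$. Put
$K_l(y)=N_l^{-s^*}\prod_ik_l(-y_i)$. By \eqref{blocks} this kernel is admissible and
$U_K(X_1,\dots,X_m)(0)\approx L$. Hence $\|U_K\|\gtrsim L^{1-1/p}$, and $1-1/p>1/2$.

\emph{Case 3: $J=\emptyset$ and $p\le2$.} Here $u=2$ and $s^*=n(m-1)/2$, so $m\ge2$ by
\eqref{bet}. Put
\[
K_l(y)=N_l^{-2s^*}\prod_{i<m}\phi(y_i/N_l)\prod_{i\le m}\overline{\chi(y_i)}\qquad
\text{if }y_1+\cdots+y_m=0,
\]
and $K_l(y)=0$ otherwise. Lemma \ref{weyl}, applied to the quadratic form
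$\sum_{i<m}|y_i|^2+|\sum_{i<m}y_i|^2$ on $\Z^{(m-1)n}$, gives
$\|\wh{K_l}\|_{L^\infty}\lesssim N_l^{-s^*}$. When $\sum_iy_i=0$ we have
$\prod_i\chi(\nu-y_i)=\chi(\nu)^m\prod_i\chi(y_i)$. Thus
$|U_K(\chi,\dots,\chi)|\approx L$ at every point. Truncating $\chi$ to large balls gives
$\|U_K\|\gtrsim L$.
\end{proof}

\subsection{Transference}\label{trans}
Assume \eqref{est}, with $\DG$ of any type. We first show that \eqref{dest} holds. Choose
$\wh\psi\in C_c^\infty((1,3))$ with $\sum_{k\in\Z}\wh\psi(\cdot+k)=1$. Then $\psi(0)=1$ and
$\psi$ vanishes at the other integers. For finitely supported $F_i$ put
\[
f_i(x)=\sum_{\nu\in\Z^n}F_i(\nu)\prod_{\ell=1}^n\psi(x_\ell-\nu_\ell).
\]
Then $f_i=F_i$ on $\Z^n$. Also $\|f_i\|_{H^{p_i}}\lesssim\|F_i\|_{\ell^{p_i}}$, because
$\psi$ is a Schwartz function with vanishing moments.

Let $\sigma=\phi\wh K$, where $\phi\in C_c^\infty(\R^{mn}\setminus\{0\})$ equals $1$ on
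$[1,3]^{mn}$. Lemma \ref{loc} gives $A(\sigma)\lesssim\|\DG\wh K\|_{L^r(\T^{mn})}$. The
function $g=T_\sigma(f_1,\dots,f_m)$ has spectrum in $[m,3m]^n$ and equals
$U_K(F_1,\dots,F_m)$ on $\Z^n$. So $\|g\|_{\ell^p(\Z^n)}\lesssim\|g\|_{Y^p}$, by the
Plancherel--P\'olya inequality if $p<\infty$, and because the spectrum is compact and
avoids $0$ if $p=\infty$. This proves \eqref{dest}. For type (III), Proposition \ref{nec}
now finishes the proof.

For the other types fix a nonempty $J$, and consider kernels supported where $y_i=0$ for
all $i\notin J$. For these,
\[
U_K(F_1,\dots,F_m)=U_{K'}\big((F_i)_{i\in J}\big)\prod_{i\notin J}F_i ,
\]
where $K'$ is the kernel in the remaining variables. Choose the $F_i$, $i\notin J$, to give
equality in H\"older's inequality. We obtain \eqref{dest} for $|J|$-linear operators, with
exponents $(p_i)_{i\in J}$ and $p_J$. For type (II), Proposition \ref{nec} gives
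$\sum_{i\in J}s_i>n\beta(J)$, which is \eqref{ab}.

For type (I), choose $\ell(i)$ with $\gamma_{i\ell(i)}=\gamma_i$. Restrict further to
kernels $K'$ supported where each $y_i$ is a multiple $z_i\mathbf e_{\ell(i)}$ of the
$\ell(i)$th basis vector. Such a kernel is a function $K''(z)$ on $\Z^{|J|}$, and
\[
\|\DG\wh K\|_{L^r(\T^{mn})}=\Big\|\prod_{i\in J}(I-\partial_i^2)^{\gamma_i/2}\wh{K''}
\Big\|_{L^r(\T^{|J|})}.
\]
Given finitely supported $F_i'$ on $\Z$, test on
\[
F_i(\nu)=F_i'(\nu_1+\cdots+\nu_n)\,\one_{\{|\nu_2|,\dots,|\nu_n|\le N\}} .
\]
When $|\nu_2|,\dots,|\nu_n|\le N-C(K)$, the output equals
$U_{K''}((F_i')_{i\in J})(\nu_1+\cdots+\nu_n)$. Letting $N\to\infty$ gives
$\|U_{K''}\|\le\|U_{K'}\|$. Proposition \ref{nec}, in dimension one, now gives
$\sum_{i\in J}\gamma_i>\beta(J)$. This is \eqref{ab}. \qed

\section{The proof of Theorem \ref{thmM}}

\subsection{Sufficiency}
We follow \cite{GHNY}, but use a separate exponent for each function. Let
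$A^*(\sigma)=1$ and $\gamma_i=\min_\ell\gamma_{i\ell}>\mu_i$. Choose $1\le t_i\le u$ with
$1/\gamma_i<t_i<\min(p_i,2)$. Let $\mathcal M$ be the composition of the one-dimensional
maximal operators in the $n$ coordinates, and put
$\mathcal M_tf=(\mathcal M|f|^t)^{1/t}$.

Carry out the decomposition of Section \ref{red} in each coordinate separately. It
suffices to bound finite sums of functions $g_j=T_\sigma(f_1^j,\dots,f_m^j)$, $j\in\Z^n$.
Here $f_i^j$ is high in a set $I_i$ of coordinates and low in the others, and every
coordinate belongs to at least one $I_i$. Write
$2^{-j}y_i=(2^{-j_\ell}y_{i\ell})_\ell$. Periodizing as before, we get
\[
g_j(x)=\sum_{y\in\Z^{mn}}K_j(y)\prod_if_i^j(x-2^{-j}y_i),\qquad
\|wK_j\|_{\ell^{u'}}\lesssim1,
\]
by Lemma \ref{loc} and the Hausdorff--Young inequality. H\"older's inequality and the
inclusion $\ell^{t_i}\subset\ell^u$ give
\[
|g_j(x)|\lesssim\prod_i\Big(\sum_{y_i\in\Z^n}
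\frac{|f_i^j(x-2^{-j}y_i)|^{t_i}}{\prod_\ell(1+|y_{i\ell}|)^{t_i\gamma_i}}\Big)^{1/t_i}
\lesssim\prod_i\mathcal M_{t_i}f_i^j(x).
\]
In the last step we used $t_i\gamma_i>1$ and the bound
$|f_i^j|^{t_i}\lesssim|f_i^j|^{t_i}*|\phi_j|$, where $\phi_j$ is a dilate of a Schwartz
function that reproduces $f_i^j$.

Dominating the low operators by $\mathcal M$, we find that
$\mathcal M_{t_i}f_i^j\lesssim a_i^j$, where $a_i^j$ depends only on
$(j_\ell)_{\ell\in I_i}$. The Fefferman--Stein and Littlewood--Paley inequalities give
$\|a_i\|_{L^{p_i}(\ell^2)}\lesssim\|f_i\|_{L^{p_i}}$, with the $\ell^2$ norm taken over
those indices.

Let $j'$ collect the indices $j_\ell$ for which $\ell$ belongs to exactly one $I_i$, and
let $j''$ collect the others. In the former coordinates, $g_j$ has spectrum in
$|\xi_\ell|\approx2^{j_\ell}$. The reverse Littlewood--Paley inequality, iterated by means
of Khintchine's inequality as in \cite[Lemma 2.2]{GHNY}, gives the first bound in
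\[
\Big\|\sum_jg_j\Big\|_{L^p}\lesssim
\Big\|\Big(\sum_{j'}\Big|\sum_{j''}g_j\Big|^2\Big)^{1/2}\Big\|_{L^p}
\lesssim\Big\|\prod_i\|a_i\|_{\ell^2}\Big\|_{L^p}\lesssim\prod_i\|f_i\|_{L^{p_i}} .
\]
The second bound follows from the Cauchy--Schwarz inequality in each component of $j''$,
since that component occurs in at least two of the $a_i$.

\subsection{Necessity}
By symmetry it suffices to show that $\gamma:=\gamma_{11}>\mu_1$. Let $E\subset\Z$ be
finite, and let $\kappa_\nu$, $\nu\in E$, be finitely supported functions on $\Z$. We claim
that
\begin{equation}\label{var}
\Big(\sum_{\nu\in E}|\kappa_\nu*F_1(\nu)|^{p_1}\Big)^{1/p_1}\lesssim
\max_{\nu\in E}\big\|(I-\partial^2)^{\gamma/2}\wh{\kappa_\nu}\big\|_{L^r(\T)}\|F_1\|_{\ell^{p_1}}.
\end{equation}
Thus the second parameter lets the kernel vary freely from point to point.

Let $\phi\in C_c^\infty(\R^m\setminus\{0\})$ equal $1$ on $[1,3]^m$. Let
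$\eta\in C_c^\infty(\R^m)$ equal $1$ within distance $1/10$ of $\mathbf e_2$ and vanish at
distance at least $1/5$ from it. Choose distinct large integers $j(\nu)$, $\nu\in E$, and put
\[
\sigma(\xi)=\prod_{\ell\ne2}\phi(\xi^\ell)\sum_{\nu\in E}\wh{\kappa_\nu}(\xi_{11})\,
\eta(2^{-j(\nu)}\xi^2).
\]
Each term in the definition of $A^*(\sigma)$ involves only $O(1)$ values of $\nu$. By Lemma
\ref{loc}, $A^*(\sigma)$ is at most a constant times the maximum in \eqref{var}.

Take $\psi$ as in Section \ref{trans} and finitely supported $F_i$ on $\Z$, with $F_2$
supported in $E$. Put
\[
f_i(x)=\sum_\nu F_i(\nu)\psi(x_1-\nu)\prod_{\ell\ge2}\psi(x_\ell),
\]
except that in $f_2$ the $\nu$th term is multiplied by $e(2^{j(\nu)}x_2)$. Then
$\|f_i\|_{L^{p_i}}\lesssim\|F_i\|_{\ell^{p_i}}$. The $\nu$th term of $f_2$ interacts only with
the $\nu$th term of $\sigma$. Hence, for $\nu\in E$,
\[
|T_\sigma(f_1,\dots,f_m)(\nu,x_2,\dots,x_n)|=|\kappa_\nu*F_1(\nu)|\prod_{i\ge2}|F_i(\nu)|
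\prod_{\ell\ge2}|\psi(x_\ell)|^m .
\]
Apply the Plancherel--P\'olya inequality in $x_1$, and choose $F_2,\dots,F_m$ to give
equality in H\"older's inequality. This proves \eqref{var}.

We make three choices in \eqref{var} and let $E$ increase to $\Z$.

First let $F_1=\one_{\{0\}}$ and $\kappa_\nu=(1+|\nu|)^{-\gamma}\one_{\{\nu\}}$. Then
$\sum_\nu(1+|\nu|)^{-\gamma p_1}<\infty$, so $\gamma>1/p_1$.

Next let $\kappa_\nu$ be independent of $\nu$. Proposition \ref{nec} with $m=n=1$ gives
$\gamma>1/r$.

Finally suppose that $r>2$ and $\gamma\le1/2$. Take $\chi$ and $k_l$ from the proof of
Proposition \ref{nec}, with $n=1$, and put
\[
k=\sum_{l=1}^LN_l^{-1/2}k_l,\qquad\kappa_\nu(y)=k(y)\,e(2\sqrt2\,\nu y).
\]
Each $\wh{\kappa_\nu}$ is a translate of $\wh k$. As in \eqref{up}, the maximum in
\eqref{var} is therefore $O(L^{1/2})$. On the other hand,
$|\kappa_\nu*\chi(\nu)|=\sum_yk(y)\chi(y)\approx L$ for every $\nu$. Taking for $F_1$ long
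truncations of $\chi$ contradicts \eqref{var} when $L$ is large. Hence $\gamma>1/2$ if
$r>2$, and in all cases $\gamma>\mu_1$. \qed

\begin{thebibliography}{99}

\bibitem{Bu} D. L. Burkholder, {\it Distribution function inequalities for martingales},
Ann. Probab. {\bf 1} (1973), 19--42.

\bibitem{CT} A. P. Calder\'on and A. Torchinsky, {\it Parabolic maximal functions
associated with a distribution, II}, Adv. Math. {\bf 24} (1977), 101--171.

\bibitem{CHLPZ} J. Chen, D. He, G. Lu, B. J. Park and L. Zhang, {\it A sharp H\"ormander
estimate for multi-parameter and multi-linear Fourier multiplier operators},
arXiv:2306.08462.

\bibitem{CL} J. Chen and G. Lu, {\it H\"ormander type theorems for multi-linear and
multi-parameter Fourier multiplier operators with limited smoothness}, Nonlinear Anal.
{\bf 101} (2014), 98--112.

\bibitem{CM} R. R. Coifman and Y. Meyer, {\it Au del\`a des op\'erateurs
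pseudo-diff\'erentiels}, Ast\'erisque {\bf 57} (1978).

\bibitem{FS1} C. Fefferman and E. M. Stein, {\it Some maximal inequalities}, Amer. J.
Math. {\bf 93} (1971), 107--115.

\bibitem{FS2} C. Fefferman and E. M. Stein, {\it $H^p$ spaces of several variables}, Acta
Math. {\bf 129} (1972), 137--193.

\bibitem{FJ} M. Frazier and B. Jawerth, {\it A discrete transform and decompositions of
distribution spaces}, J. Funct. Anal. {\bf 93} (1990), 34--170.

\bibitem{FT} M. Fujita and N. Tomita, {\it Weighted norm inequalities for multilinear
Fourier multipliers}, Trans. Amer. Math. Soc. {\bf 364} (2012), 6335--6353.

\bibitem{GHH} L. Grafakos, D. He and P. Honz\'ik, {\it The H\"ormander multiplier theorem,
II: The bilinear local $L^2$ case}, arXiv:1607.02622.

\bibitem{GHHP} L. Grafakos, D. He, P. Honz\'ik and B. J. Park, {\it Initial
$L^2\times\cdots\times L^2$ bounds for multilinear operators}, arXiv:2010.15312.

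\bibitem{GHNY} L. Grafakos, D. He, H. V. Nguyen and L. Yan, {\it Multilinear multiplier
theorems and applications}, arXiv:1511.08117.

\bibitem{GMNT} L. Grafakos, A. Miyachi, H. V. Nguyen and N. Tomita, {\it Multilinear
Fourier multipliers with minimal Sobolev regularity, II}, J. Math. Soc. Japan {\bf 69}
(2017), 529--562.

\bibitem{GN} L. Grafakos and H. V. Nguyen, {\it The H\"ormander multiplier theorem, III:
The complete bilinear case via interpolation}, arXiv:1607.02617.

\bibitem{GP} L. Grafakos and B. J. Park, {\it Characterization of multilinear multipliers
in terms of Sobolev space regularity}, arXiv:2003.11739.

\bibitem{GS} L. Grafakos and Z. Si, {\it The H\"ormander multiplier theorem for multilinear
operators}, J. Reine Angew. Math. {\bf 668} (2012), 133--147.

\bibitem{Ho} L. H\"ormander, {\it Estimates for translation invariant operators in $L^p$
spaces}, Acta Math. {\bf 104} (1960), 93--140.

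\bibitem{KMT} T. Kato, A. Miyachi and N. Tomita, {\it Boundedness of multilinear
pseudo-differential operators with symbols in the H\"ormander class $S_{0,0}$},
arXiv:2105.14667.

\bibitem{LHH} J. Lee, Y. Heo, S. Hong, J. B. Lee, B. J. Park, Y. Park and C. W. Yang,
{\it The H\"ormander multiplier theorem for $n$-linear operators}, Math. Ann. {\bf 381}
(2021), 499--555.

\bibitem{MST} A. Miyachi, N. Shida and N. Tomita, {\it Limited smoothness conditions with
mixed norms for bilinear Fourier multipliers}, arXiv:1912.06233.

\bibitem{MT} A. Miyachi and N. Tomita, {\it Minimal smoothness conditions for bilinear
Fourier multipliers}, Rev. Mat. Iberoam. {\bf 29} (2013), 495--530.

\bibitem{MPTT} C. Muscalu, J. Pipher, T. Tao and C. Thiele, {\it Bi-parameter
paraproducts}, Acta Math. {\bf 193} (2004), 269--296.

\bibitem{Pa} B. J. Park, {\it On the failure of multilinear multiplier theorem with
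endpoint smoothness conditions}, arXiv:1912.03873.

\bibitem{Sl} L. Slav\'ikov\'a, {\it On the failure of the H\"ormander multiplier theorem in
a limiting case}, arXiv:1805.09907.

\bibitem{To} N. Tomita, {\it A H\"ormander type multiplier theorem for multilinear
operators}, J. Funct. Anal. {\bf 259} (2010), 2028--2044.

\end{thebibliography}
\end{document}
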